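# Sharp cycle and arc bounds for attractor separation in asynchronous Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tonello proved that the asynchronous attractors of a Boolean network lie in pairwise disjoint subcubes if its interaction graph has at most one positive cycle or at most one negative cycle. We prove the same for at most three positive cycles or at most two negative cycles, which is best possible. We settle their three conjectures, proving one and refuting two, and we answer their question about strong graphs with one positive cycle.

## 1. Introduction

A *Boolean network* is a map f:{0,1}^V→{0,1}^V. A vertex v is *enabled* at a state x if f_v(x)≠x_v. A *transition* flips one enabled vertex, and a *trajectory* is a sequence of transitions. An *attractor* is a minimal nonempty set of states closed under transitions. A *trap space* is a subcube closed under transitions.

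Let [A] be the smallest subcube, and ⟨A⟩ the smallest trap space, containing A. The network is *separating* if [A]∩[B]=∅ for all distinct attractors A, B. It is *trap-separating* if ⟨A⟩∩⟨B⟩=∅ for all such A, B.

The *interaction graph* G(f) has a positive (negative) arc u→v if increasing x_u can increase (decrease) f_v. Both arcs may be present. Paths and cycles are directed and simple, loops are cycles, and signs multiply along them. "Strong" means strongly connected.

### Previous results

Without positive cycles there is a unique attractor [RC]. Without negative cycles all attractors are fixed points [R10]. Richard and Tonello [RT] proved that if f is not separating, then

- some positive cycle meets a negative cycle;
- no vertex meets all positive cycles, so there are at least two of them;
- there are at least two negative cycles.

They also found a forced pattern when two vertices meet all cycles. For strong graphs, they showed that having at most one negative cycle implies trap-separation, and asked whether having one positive cycle does too.

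I know of no later improvement. The three conditions above are the ones reported in the survey [P+]. In Section 7 of [RT] (arXiv numbering) the following are conjectured.

1. If f is not separating, then G(f) has a positive cycle disjoint from a negative cycle. It also has a positive cycle all of whose vertices lie on negative cycles.
2. If f is not separating and G(f) is strong with n≥3 vertices, then G(f) has at least n+5 arcs, four positive cycles and three negative cycles.
3. Suppose all networks on a strong graph with n≥4 vertices are separating, but not all are trap-separating. Then the graph has at least n+5 arcs and five cycles, of which at least two are positive and three negative.

### New results

**Theorem 1.** Suppose that f is not separating.

(a) Some strong component of G(f) contains at least four positive cycles and at least two negative cycles that are not loops. A third negative cycle lies in this component or has a path to it.

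(b) If G(f) is strong with n vertices, then it has at least n+5 arcs.

This proves Conjecture 2, and its cycle bounds hold without strong connectivity. An example in [RT, Section 7] has exactly n+5 arcs, four positive cycles and three negative cycles, so the bounds are sharp.

**Theorem 2.** Let G(f) be strong with n vertices.

(a) If G(f) has exactly one positive cycle and is not itself a cycle, then f has a unique attractor.

(b) If f is not trap-separating, then G(f) has at least n+4 arcs and at least five cycles, with at least two of each sign. For every n≥4, each bound is attained by a graph all of whose networks are separating.

Part (a) answers the question above. Under its hypothesis it was known that f has at most one fixed point [R18], and that f has one attractor if the positive cycle meets every cycle [RT]. Part (b) refutes Conjecture 3 and gives its correct form. The bound on negative cycles in (b) is from [RT].

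**Theorem 3.** Both parts of Conjecture 1 are false. There are non-separating networks

(a) on 6 vertices, with no two disjoint cycles;

(b) on 47 vertices, in which every positive cycle has a vertex on no negative cycle.

## 2. Tools

A vertex is *live* in an attractor if it takes both values there, and *constant* otherwise. We use the following theorem of [R10]: *if an attractor of a network has at least two states, then its live vertices contain a negative cycle.* We write C=c when all vertices of C have value c.

An arc u→v is *satisfied* at x if it is positive and x_u=x_v, or negative and x_u≠x_v. Otherwise it is *frustrated*. A satisfied path is positive exactly when its ends have equal values. In particular, satisfied cycles are positive. *Switching* a vertex exchanges its two values and reverses the signs of its non-loop arcs. This preserves the dynamics and the signs of cycles.

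A *system* on a signed digraph G specifies which vertices are enabled at each state, subject to two rules.

- **(M)** Suppose that v is enabled at x, that y_v=x_v, and that every arc into v frustrated at x is frustrated at y. Then v is enabled at y.
- **(L)** If v has no positive loop, then v is enabled at one or both of any two states that differ only at v.

Every network f is a system on G(f), and a union of systems on G is a system on G. *Freezing* some vertices at given values gives a system on the remaining subgraph. *Freeing* them, that is, making them always enabled, gives a system on G minus the arcs into them.

### Shadows

For S⊆V, let R_S(x) be the set of vertices reachable from S by paths satisfied at x; it includes S. An *S-run* is a sequence of states in which each step is a transition or changes only coordinates in S. The next lemma is our main tool. Part (b) is close in spirit to [ARS, Lemma 1].

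**Lemma 1.** (a) Suppose an S-run leads from x to x′. Then a trajectory leads from x to a state y, the *shadow*, that agrees with x′ outside R_S(y). It performs a subsequence of the updates of the run and updates no vertex of R_S(x).

Moreover, suppose y_v=x′_v and v is enabled at x′ but not at y. Then some arc from R_S(y) to v is satisfied at y and frustrated at x′. We say that this arc *blocks* v.

(b) (Saturation.) From any state x of an attractor one can reach, without updating R_S(x), a state y such that no arc goes from R_S(y) to a live vertex outside R_S(y).

*Proof.* (a) Follow the run, copying an update of v exactly when v is outside the current set R_S(y). In that case all arcs from R_S(y) to v are frustrated, and the other arcs into v have the same status as in the run. So v is enabled by (M). The set R_S(y) only grows, and agreement outside it is preserved. The last assertion follows from (M).

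(b) Choose such a reachable y with R_S(y) maximal. Suppose an arc goes from R_S(y) to a live vertex v outside it. Shadow a trajectory that changes the value of v. In the shadow, either v lies in R_S, or v has changed and the arc is satisfied. So R_S has grown, a contradiction. ∎

When (a) is applied with some vertices frozen, R_S is computed among the unfrozen vertices. The blocked vertex may be frozen.

### Bistable cycles

A cycle is *bistable* if it is satisfied at two states that are opposite on it, and none of its vertices is enabled at either state. The following argument is standard [A, RC].

**Lemma 2.** Any two distinct attractors contain two states that witness a bistable cycle.

*Proof.* Take states x and y, one from each attractor, whose set Δ of differing coordinates is as small as possible. No vertex of Δ is enabled at x or y.

Suppose some v∈Δ has no satisfied arc from Δ at x. Then v has no positive loop, so by (L) it is enabled at x with v flipped. By (M) it is then enabled at y, a contradiction. Hence Δ contains a cycle satisfied at x, and therefore at y. ∎

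So if a set I meets all bistable cycles, then freezing or freeing each vertex of I leaves a unique attractor. In particular, distinct attractors have disjoint projections on I.

### Firing

The *blocks* of a state are the strong components of its satisfied subgraph. A *source block* is a block entered by no satisfied arc. *Firing* it flips all its vertices. This is an operation on states and need not be realized by a trajectory.

The next lemma is a signed form of the coherent cyclic orders of [K, BT].

**Lemma 3.** Let G be strong. From any state, a sequence of firings leads to a state y such that:

1. every frustrated arc lies on a cycle with no other frustrated arc;
2. from y, the blocks can be fired once each in some order, and then again in the same order;
3. if G has a vertex of in-degree at least two, then every frustrated arc ends at such a vertex.

*Proof.* A cycle enters a block as often as it leaves it. So firing never increases the number of frustrated arcs on a cycle. If a frustrated arc leaves the fired block, this number decreases on some cycle.

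Choose a reachable y that minimizes the sum of these numbers over all cycles. From then on all the numbers are constant, so the blocks do not change, and all arcs leaving a fired block are satisfied before it fires. Hence adjacent blocks fire alternately, and every infinite firing sequence fires every block.

Order the blocks by their first firing in such a sequence. At y, satisfied arcs between blocks go forward and frustrated ones go backward. Firing in this order leads to the complement of y, which has the same satisfied arcs. This proves 2.

For 1, let u→v be frustrated. Fire source blocks other than that of v for as long as possible. The arc stays frustrated, and at the end v reaches u by a satisfied path. The resulting cycle has exactly one frustrated arc, and so it does at y.

For 3, continue from y, firing vertices whose only in-arc is frustrated for as long as possible. This terminates and preserves minimality. ∎

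**Lemma 4.** Let C be a cycle of positive arcs that is the only positive cycle of G[V(C)]. Suppose that C has a vertex live in an attractor A.

(a) For each c∈{0,1} there is a state of A such that, after resetting C to c, some vertex of C is enabled.

(b) If C is bistable, then every firing of C as a source block is realized by a trajectory.

*Proof.* All other arcs of G[V(C)] are negative.

(a) Start in A with the live vertex equal to c, and give its successors on C the value c in turn. If this succeeds, continue until some vertex of C is first enabled. Otherwise some v≠c is not enabled, although its predecessor equals c. By (L), v is enabled once it is reset to c. By (M), it stays enabled when all of C is reset to c.

(b) Let C=c be a source block. By (a) and (M), some vertex of C is enabled. Flip it and then its successors in turn. To see that each successor v is enabled, take a state with C=1−c at which v is not enabled, flip v in that state, and apply (L) and then (M). ∎

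### Reduction

A *reduced pair* consists of two distinct attractors A, B of a system on a strong graph, such that [A]∩[B]≠∅ and no vertex is constant on A∪B. The next proof uses the product decomposition of [RT].

**Lemma 5.** If f is not separating, then some strong subgraph H of G(f) carries a reduced pair. Moreover, either

(i) the system is a network with interaction graph H, or

(ii) G(f) has a negative cycle that is disjoint from H and has a path to H.

*Proof.* Start with distinct attractors A, B such that [A]∩[B]≠∅, and repeat the following operations.

If a vertex is constant on A∪B, freeze it. If the graph is not strong, let W be a terminal strong component and U its complement. The dynamics on U is autonomous, so the projections A_U and B_U are attractors of it. If they differ, pass to U.

If both equal X, then A=X×A_W and B=X×B_W, because U can be run while W is held. The sets A_W and B_W are attractors of the union, over x∈X, of the systems with U frozen at x. Pass to this union.

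As long as the system is a network, use its exact interaction graph. It can cease to be a network only when some u∈U with an arc to W is live in X. By [R10], the vertices with a path to u then contain a negative cycle. This gives (ii). ∎

In a reduced pair, every vertex is live in A or in B. So by (M), **a vertex is enabled whenever all its non-loop in-arcs are frustrated**. We also have:

**(T)** No vertex meets all bistable cycles. If {u,v} does, then one attractor is constant on {u,v}, and the other takes exactly the three remaining values.

Indeed, the two projections are disjoint and connected, and the subcubes they span intersect. But a connected set with at most two elements is already a subcube.

The *excess* of a graph is its number of arcs minus its number of vertices, that is, Σ(indeg(v)−1). A *merge* is a vertex of in-degree at least two. In a strong graph other than a cycle, every cycle contains a merge. A cycle containing only one merge is *private* to it.

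**(E)** A strong graph with a cycle, in which no vertex meets all cycles, has excess at least two. If its excess is two, it has exactly three cycles.

Indeed, there are at least two merges. If the excess is two, there are exactly two, each with in-degree two and a private cycle. Walking backward from an arc to the previous merge is forced, so there is only one more cycle.

## 3. Negative cycles

**Lemma 6.** Suppose that all negative non-loop arcs end in T, and that an attractor A has a state with T=0. Then {x : x≥a} is a trap space for some a∈A. The dual statement holds for T=1.

*Proof.* Take a minimal a∈A with T=0. No vertex can fall at a. By (M), no vertex v with a_v=1 can fall at any x≥a. ∎

**Lemma 7.** Suppose that a system on G has a proper trap space, and an attractor A in which every vertex is live.

(a) G has at least two negative cycles that are not loops.

(b) If the system is a network h and G=G(h), then G has at least three negative cycles.

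(c) If in addition G is strong, then its excess is at least five.

*Proof.* Switch so that {Z=0} is a trap space, with Z nonempty and minimal. It is disjoint from A. The positive arcs connect Z strongly: by (M), any initial strong component of them also defines a trap space.

An *ear* is a path with distinct ends in Z and no inner vertex in Z. Let T be the set of last vertices of negative ears.

We claim that no state of A has T=0. Otherwise choose one whose set S of zeros in Z is maximal, and take z∈Z∖S. Shadow, with respect to S, a trajectory that lowers z. By maximality, Z∖S is all 1 in the shadow, so there is a satisfied path from S to z. Its first vertex in Z∖S ends a negative ear. This contradicts T⊆S.

Hence |T|≥2. Each negative ear closes, through positive arcs in Z, to a negative cycle containing no other negative ear. This proves (a).

In both remaining parts we shall have T={z₁,z₂}, with no negative cycle in G−T. Then A takes the values 01, 10 and 11 on T. By [R10], from each state we can reach, without updating T, an *equilibrium*: a state at which no vertex outside T is enabled. Since A avoids 00 and has no fixed point,

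h_{z₁}=h_{z₂}=1 at every equilibrium in A of type 01 or 10. (1)

(b) Suppose there are exactly two negative cycles N₁ and N₂. Then there are exactly two negative ears, and N_k contains the one ending at z_k.

At an equilibrium y∈A of type 10, only z₂ is enabled. So saturation gives Z⊆R_{z₂}(y). Since {Z=0} is a trap space, (M) gives a positive arc t→z₂ with t∈Z and y_t=1. This arc and a satisfied path from z₂ to t form a negative cycle. It is not N₂, so z₂∈N₁. Symmetrically, z₁∈N₂.

Freezing z₁=1 and applying [R10], we now find s∈A with s_{z₁}=1 at which only z₁ is enabled. Necessarily s_{z₂}=1. Lower z₁ and continue to an equilibrium x of type 01. Shadow this trajectory with z₂ frozen and S={z₁}. The shadow is s itself, so x and s differ only on R_S(s).

Since G−z₂ has no negative cycle, all arcs from R_S(s) to z₁ are satisfied at s. Hence h_{z₁}(x)≤h_{z₁}(s)=0, contradicting (1).

(c) For each v∈Z, choose a minimal set P_v⊆Z such that P_v=0 forces h_v=0. Its elements are positive in-neighbors of v. Let D be the graph of the corresponding positive arcs. It is strong by the minimality of Z.

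No vertex z meets all cycles of D. Otherwise, from a state of A with z=0 we could lower all of Z in topological order. So D has excess at least two, by (E).

Two negative ears with distinct ends supply two more arcs u₁→z₁ and u₂→z₂. Suppose that G has excess at most four. Then these are the only arcs into Z outside D, and all vertices outside Z have in-degree one. Switch vertices outside Z so that these two arcs are the only negative arcs. Now every vertex outside T computes the OR of its in-neighbors.

By Lemma 6, the all-one state is in A, and we may assume that z₁ is enabled there. So h_{z₁}=0 whenever u₁=1. But u₁ lies in T or is reachable from T through OR vertices. Hence u₁=1 at the equilibria of type 01 or at those of type 10. This contradicts (1). ∎

**Proposition 8.** The graph G of a reduced pair has at least two negative cycles that are not loops. If the system is a network h with G=G(h), then G has at least three negative cycles.

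*Proof.* Suppose that one of the assertions fails. Then neither attractor lies in a proper trap space X. Indeed, if A⊆X, then [B] meets X but is not contained in X. So Lemma 7 applies to the system restricted to [B], a contradiction.

Switch so that the state given by Lemma 3 is the all-zero state **0**. Each negative arc then lies on a cycle with no other negative arc. Let T be the set of heads of negative non-loop arcs. By Lemma 6, if A or B has a state with T=0, then it contains **0**. If it has a state with T=1, then it contains **1**.

If the first assertion fails, then |T|≤1. So A and B share a value on T and therefore intersect, which is absurd.

If only the second fails, there are exactly two negative arcs u₁→t₁ and u₂→t₂. Their heads are distinct, by the same argument, and have in-degree at least two. Neither attractor is a fixed point, so by [R10] each has a live vertex in T. Hence each takes the value 00 or 11 on T. We may assume that **0**∈A and A avoids 11, while **1**∈B and B avoids 00.

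Vertices outside T compute nonconstant monotone functions. So some vertex of T is enabled at **0**, and some vertex of T is enabled at **1**. If t_k were enabled at both, then h_{t_k}=¬x_{u_k}, contradicting its in-degree. So we may assume that t₁ is enabled at **0** and t₂ at **1**.

From **0**, raise t₁ and then raise vertices outside T for as long as possible, reaching x∈A. From **1**, lower t₂ and then lower vertices outside T for as long as possible, reaching y∈B. By monotonicity, x≤y and no vertex outside T is enabled at x or y.

At y the vertex t₁ is not enabled, so h_{t₂}(y)=1. As h_{t₂}(**1**)=0, this forces y_{u₂}=0 and hence x_{u₂}=0. Also h_{t₂}(x)=0, because A avoids 11. It follows that {x′ : x′≤x} is a proper trap space containing A, a contradiction. ∎

## 4. Positive cycles

Throughout this section, A, B is a reduced pair on G.

**Lemma 9.** Let C be a positive cycle. Suppose that j∉C lies on every other positive cycle that is bistable or meets C.

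(a) One attractor, say B, is constant on V(C)∪{j} and satisfies C. All these vertices are live in A.

Switch so that these vertices are 0 in B.

(b) There is a path π from C to j, and there are paths ρ⁺ and ρ⁻ from j to C of the indicated signs. Each meets C only at one end, and ρ⁺ and ρ⁻ have no inner vertex on π. In particular, π lies on a positive cycle that meets C exactly in a path.

(c) The path ρ⁻ without its last arc is satisfied at some state of B. It can be chosen to end at any vertex of C that is enabled at a state of A with C=1.

*Proof.* Apply (T) to {v,j} for each v∈C, and apply Lemma 2 with j frozen. This gives (a). It also shows that C=1 at every state of A with j=0.

Freeze j=0 and free C. The unique attractor Y of this system contains the unique attractors Y₀=B and Y₁⊆A obtained by also freezing C=0 and C=1. In the original system, no vertex of C is enabled in Y₀ or Y₁.

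Let W be the set of vertices reachable from C through vertices live in Y. Lemma 1, applied within [Y] with S=V(C), gives two facts:

- every state of Y agrees outside W with a state of B;
- for c=0,1, some y_c∈Y_c has all of W reachable from C by satisfied paths in W.

The vertex j is enabled somewhere in Y₁ and nowhere in B. So W has an arc to j, which gives π with all its inner vertices in W.

Now let S=V(C)∪{j}. The S-runs from y_c reach all of A. By Lemma 4(a), one of them reaches a state with C=c at which some v∈C is enabled. Its shadow lies in Y_c, so v is blocked there by an arc u→v that is not in C.

If u were reachable from C by a satisfied path avoiding j, there would be another positive cycle that meets C and avoids j. So u is reached from j by a satisfied path avoiding W. Together with u→v, this path is ρ⁺ if c=0 and ρ⁻ if c=1. This proves (b), and (c) follows from the first fact and the freedom in choosing v. ∎

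**Proposition 10.** G has at least four positive cycles.

Suppose that there are at most three. By (T), they have no common vertex.

### Reduction to one configuration

Suppose first that they intersect pairwise. Then there are three, C₁, C₂ and C₃. By Lemma 9(a), one attractor is constant on all of them and satisfies them.

The cycle C₃ contains a path from C₁ to C₂ with no inner vertex on either. Continue it along C₂ to the first vertex of C₁, and close it along C₁. This is a fourth satisfied cycle, a contradiction.

Suppose next that the positive cycles are pairwise disjoint. If there are three and all are bistable, then every firing is realized by a trajectory, by Lemma 4(b). Choose one vertex on each cycle. By Lemma 3(2), each attractor takes at least six of the eight values on these vertices. This contradicts Lemma 2.

If at most two are bistable, choose two positive cycles C and C′ that include all the bistable ones. Lemma 9(b) with j∈C′ gives a positive cycle that meets both, a contradiction.

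So there are disjoint positive cycles C and C′, and a third one, C″, that meets C. Lemma 9(b), applied to C′ and a vertex of C∩C″, shows that C″ meets C′ in a path. Likewise it meets C in a path. Let i and j be the first vertices of the paths C″∩C and C″∩C′.

Put D=C∪C′∪C″, and switch so that all arcs of D are positive. Every vertex of D except i and j has exactly one predecessor in D. Let P be the set of inner vertices of the part of C″ from C to j. Let Q be that of the part from C′ to i. Put

L=V(C)∪P and L′=V(C′)∪Q.

An arc is *extra* if it ends in D but is not an arc of D. In this section an *ear* is a path, possibly closed, with its ends in D and with no inner vertex or arc in D. A *chord* is an ear of length one. Every ear is negative, since otherwise it closes through D to a fourth positive cycle.

### Step 1: basic properties

By Lemma 9(a), we may assume that B is constant on C∪C′ and satisfies both cycles.

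Start at a state of A or B that satisfies C and C′, and fire as in Lemma 3. Until C″ becomes satisfied, every block is a single vertex, C or C′, so the firings are realized by trajectories. If C″ never became satisfied, (i,j) would take all four values, contradicting (T). So **we reach a state that satisfies D**.

In particular, we may assume that D=0 occurs in B. Then (T) gives:

**(X)** If u∈C, v∈C′, and at least one of them lies on C″, then u and v are never both 0 in A.

Lemma 9 gives a negative path from j to C with no inner vertex in L. By Lemma 9(c), its part after its last vertex in C′ is still negative. Hence there is no negative path from C to C′ with all inner vertices in P, since the two would close to a fourth positive cycle.

So there are no *forward chords*: chords from C to P∪C′, or from a vertex of P to C′ or to a later vertex of P. The same holds with C, P, C′ replaced by C′, Q, C.

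For an assignment d of values to V(D), let O(d) be the unique attractor with D frozen at d. If d occurs in A or in B, then that attractor contains O(d).

With D freed, the unique attractor contains every O(d), and hence A and B. So every vertex is live in it. Saturation from V(D) gives states s⁰∈O(**0**) and s¹∈O(**1**) at which every vertex is reachable from D by a satisfied path. Since ears are negative, **all extra arcs are frustrated at s⁰ and at s¹**.

No vertex of D is enabled at s⁰∈B. This is clear on C∪C′. If a vertex of Q were enabled, we could raise it and then its successors in Q, as there are no forward chords. Then C would be a source block and could be fired within B, which is impossible. The case of P is symmetric. By (M) and (L):

**(Z)** A vertex of D whose predecessors in D are all 0 is enabled exactly when its value is 1.

From a state of A with j=0, and hence C=1, lower C′ by (Z) and then fire as above. We reach a state satisfying D, and D=1 there by (X). Hence s¹∈A.

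Call a vertex of D a *gate* if it is enabled at s¹. A vertex of D other than i and j that is not a gate is a *relay*. By (M), (L) and (Z), a relay is enabled exactly when it differs from its predecessor in D.

### Step 2: (P∪V(C′))∖{j} contains a gate, and so does (Q∪V(C))∖{i}

By symmetry, suppose that the first set consists of relays. In this step we delete the extra arcs into them, on which they do not depend. Then P can be entered only from C.

Take a shortest trajectory in A from a state with C′=1 and with a zero on C, to a state with j=0. It exists by (X). The relays keep C′=1 until the last step. By (X) and minimality, the first step raises the only zero u of C, and C=1 afterwards. Let x′ be the state before the last step, and let M be the set of updated vertices outside C∪C′.

Shadow the trajectory up to x′ with S={u}, freezing everything outside M∪{u}. By (X), j is blocked. This gives a negative path N from u to j with all inner vertices in M.

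Call a path from j to C *irregular* if only its last vertex lies in C and its last arc is extra. An irregular path is negative, since otherwise it closes through C and P to a fourth positive cycle. It meets M, since otherwise it closes through C and N to a fourth positive cycle.

Let U be the set of vertices reachable from j in G−(M∪V(C)). By the last paragraph, no extra arc goes from U to C. Let ∂ be the set of vertices of M with an in-neighbor in U. We claim:

a path from j through U to w∈∂ is positive if and only if x′_w=1. (2)

Suppose not. Shadow the trajectory from just before the last update of w up to x′, with S={w} and with everything outside M frozen. The shadow omits that update, so j is blocked, by minimality. We obtain a path from w to j through M with the same sign as the given path. The two form a positive cycle that avoids C and differs from C′. This proves (2).

Now start at the final state, where j=0, and follow a trajectory until some v∈C is first enabled, at x″. Shadow it with C frozen and S={j}∪∂, obtaining y. Then lower L′ by (Z).

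By (X), v is not enabled, so some arc into v is satisfied now and frustrated at x″. This arc is extra and its tail is not in C. Its tail is not in L′ either, as there are no forward chords. So the tail has different values at y and x″. Hence the arc ends a path that is satisfied at y and has only its first vertex in S.

This path avoids U, because it could leave U only through ∂ or by an extra arc into C. So it starts in ∂. By (2), it extends backward to a positive irregular path, a contradiction.

### Step 3: V(C)∖{i} and V(C′)∖{j} consist of relays

By symmetry, suppose that c∈C is a gate and c≠i.

If P contains a gate, then from s¹ we can lower c, that gate, and its successors in P. Now C′ is a source block, and firing it contradicts (X). So P consists of relays. By Step 2, C′ has a gate c′≠j, and by symmetry Q consists of relays.

There are no chords between C and C′, so any gate of C and any gate of C′ can be lowered together. By (X), no gate lies on C″.

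On a trajectory from s¹, the first vertex of C″ to fall is not a relay. By symmetry we may assume that it is i. By (M), i can therefore fall whenever its predecessor on C is 0 and all its extra arcs are frustrated.

From s¹, lower c′, and then lower c and its successors on C up to the predecessor of i. By (X), i is not enabled. So there is a chord to i from one of the lowered vertices w of C.

By Lemma 9(c), we can choose ρ⁻ to end at c. Follow ρ⁻, then C from c to w, then the chord, then C″ from i to j. This is a fourth positive cycle, a contradiction.

### Step 4: the final contradiction

By Steps 2 and 3, both P and Q contain gates. Let p and q be the last gates in P and Q. Let P₁ and Q₁ be the vertex sets of the parts of C″ from p to j and from q to i, ends included. Put P₀=L∖P₁ and Q₀=L′∖Q₁. Thus V(C)⊆P₀ and V(C′)⊆Q₀.

On a trajectory from s¹, the first vertex of C to fall is i. So i can fall whenever the last vertex of Q is 0 and all extra arcs into i are frustrated. The same holds for j and P. As there are no forward chords, we obtain:

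**(K)** If Q₁=1 and all extra arcs into Q₁ are frustrated, then Q₁ can be lowered in order. The same holds for P₁.

**There is no ear from Q₀ to Q₁, and none from P₀ to P₁.** Suppose there is an ear from Q₀ to Q₁. When constructing s¹ with D freed, saturate first from Q₀. Then the tail of the last arc of this ear is reachable from Q₀ by a satisfied path with no other vertex in D.

After lowering Q₁, we thus have a satisfied path from C′ to i=0. Shadow, with S=V(C′), a trajectory to the first state at which some v∈C′ is enabled. In the shadow i is still 0, so v is blocked, by (X). The blocking arc lies on a satisfied cycle that meets C′ and is neither C′ nor C″. This is a contradiction, and the other case is symmetric.

We need two more consequences of Lemma 1.

**(S)** Let y∈O(d) and c∈{0,1}. Some state of O(d) satisfies all ears satisfied at y and has this property: every extra arc into a vertex of value c is frustrated or ends a satisfied ear.

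To see this, shadow a V(D)-run from y to s^c.

**(I)** Let d and d′ agree at v and at its predecessors in D. Suppose that no ear to v starts at a vertex t with d_t=d_v≠d′_t. If v is enabled somewhere in O(d), then it is enabled somewhere in O(d′).

To see this, let S be the set on which d and d′ differ, and freeze the rest of D. Shadow an S-run from O(d′) to the enabling state. A blocking arc would end a satisfied ear from S to v. Since ears are negative, this is excluded.

Let d* be the assignment L=0, L′=1. It occurs in A, as follows. From s¹, lower Q₁ and then L, so that the ones in D are exactly Q₀. By (S), all arcs into q can be made frustrated. Then q and the relays after it can be raised. By (X), j is therefore enabled nowhere in O(d*).

Let d be the assignment whose zeros are P₁∖{j}. It differs from d* only on P₀. By (I), j is enabled nowhere in O(d).

Suppose that p is also enabled nowhere in O(d). Applying (S) with c=0 and then with c=1 gives a state with two satisfied ears.

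- One ends at p. It starts at a vertex of value 1 outside P₀, and hence in L′.
- The other ends at j. It starts at a vertex of value 0, and hence in P₁∖{j}.

With paths of D inside L′ and inside P₁∖{j}, they form a satisfied closed walk that uses extra arcs. This gives a fourth positive cycle. So p is enabled somewhere in O(d).

Let d′ be the assignment whose zeros are P₁. It occurs in A by (K), and p is enabled somewhere in O(d′) by (I). Raise p and the relays after it. Now j is the only zero in D.

There is no ear from j to Q₁. So by (S), all extra arcs into Q₁ can be made frustrated. Then (K) lowers i while j=0, contradicting (X). This proves Proposition 10. ∎

## 5. Proof of Theorem 1

Part (a) follows from Lemma 5 and Propositions 8 and 10.

For (b), take H as in Lemma 5. By (T), (E) and Proposition 10, H has excess at least three. In case (ii), the strong graph G(f) has an arc entering H and an arc entering the disjoint cycle. So its excess is at least five.

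In case (i), it suffices to show that H has excess at least five. If two vertices meet all cycles of H, then one attractor is a fixed point, by (T) and [R10]. Every vertex is live in the other, and Lemma 7(c) applies.

Suppose then that no two vertices meet all cycles, and that the excess is at most four. So H has three or four merges. We claim that two merges of in-degree two have private cycles.

If there are three merges, each has a private cycle, and at least two have in-degree two. If there are four, all have in-degree two, and any two without private cycles lie on a cycle with no other merge. If three had no private cycle, all their in-arcs would lie on these cycles, and the fourth merge could not reach them. This proves the claim.

Let v be such a merge, with private cycle C. Its function is an AND or an OR of two literals. If C were positive, we could switch so that its arcs are positive and the function is an AND. Then {C=0} would be a trap space reachable from every state with v=0, and v could not be live in any attractor. So both private cycles are negative.

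From each of them, delete the arc entering its merge. This destroys no other cycle, and the merges remain mutually reachable. So all positive cycles lie in a strong graph of excess at most two. This contradicts (T), (E) and Proposition 10. ∎

## 6. Proof of Theorem 2

**(a)** Let C be the positive cycle, and suppose there are two attractors A and B. By Lemma 2, we can switch so that the arcs of C are positive, C=0 throughout A, and C=1 throughout B.

Saturate in A from the set of its constant vertices. At the resulting state, every source block contains a constant vertex. Such a block cannot be a single vertex v without a positive loop, since (M) and (L) would make f_v constant. So C is a source block, and every other arc into C is frustrated.

Since no vertex of C is enabled, f_v=0 whenever the predecessor of v on C is 0. Using B in the same way, f_v=1 whenever that predecessor is 1. So every vertex of C has in-degree one, and G(f)=C.

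**(b)** There are at least two negative cycles by [RT, Theorem 5]. There are at least two positive cycles by Lemma 2 and part (a), since a network whose graph is a positive cycle has only fixed points as attractors. By ear decomposition, a strong graph of excess e has at least e+1 cycles. So for the remaining bounds it suffices to exclude excess at most three.

In that case f is separating, by Theorem 1. So it has at least two attractors, and for one of them, A, the subcube [A] is not a trap space. Below, "live" refers to A.

Some constant vertex v is enabled at a state of [A]. Hence some assignment of its live in-neighbors never occurs in A. In particular, v has at least two live in-neighbors. By strong connectivity, some live vertex w has a constant in-neighbor. It also has a live one.

If v has at least three live in-neighbors, put w′=w. Otherwise, we claim that some live vertex w′ has two live in-neighbors. If not, any two live vertices would take all four values in A. If they lie on a common live cycle, that cycle is negative and Lemma 3(2) applies. If they do not, one of them can be held while the live ancestors of the other are run.

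In either case, v, w and w′ already account for excess three. So they are the only merges, and all in-neighbors of v are live. Walking backward from a live vertex to the previous merge therefore leads to w or w′. Hence {w,w′} meets all cycles.

There is a second attractor. So by Lemma 2, w≠w′ and A takes exactly three values on {w,w′}, say all but 00. As in (1), f_w=1 at the equilibria in A of both types 01 and 10.

But w has only one live in-neighbor. So on the equilibria in A, f_w equals one fixed literal of w or of w′. Such a literal distinguishes 01 from 10, a contradiction.

**Sharpness.** For n≥4, let

f₁=¬x_{n−1}∨x_n,  f_k=x_{k−1} for 2≤k≤n−1,  f_n=x_n∨(x₁∧¬x₂∧x₃).

The graph is strong, with n+4 arcs, three positive cycles and two negative cycles. The states with x_n=0 in which x₁…x_{n−1} has the form 1^a0^b or 0^a1^b form an attractor A. The trap space ⟨A⟩ is the whole cube, which contains the fixed point **1**. So f is not trap-separating.

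This modifies the last example of [RT], which has f₁=¬x_{n−1}∧¬x_n. That example has two positive cycles and also has n+4 arcs (they are counted there as n+5). By Theorem 1, all networks on both graphs are separating. ∎

## 7. Proof of Theorem 3

### (a) No two disjoint cycles

On the vertices a, b, c, d, e, v, define

- f_a=c⊕v,  f_b=(a⊕v)∨(d∧¬e),  f_c=b⊕v;
- f_d=a,  f_e=d;
- f_v=(a∨b∨c)∧¬(a∧b∧c∧¬e).

Every cycle avoiding v contains a, b and c. Every cycle through v contains one of them. So any two cycles meet.

The state **0** is fixed. The set {v=1, abc≠000}∪{v=0, abc=111} is closed under transitions, so it contains an attractor A.

From any state of A we can reach v=1, after updating d and e if necessary. Keeping e=d=a between the updates of a, b and c, we can run their negative cycle until abc=010 and d=e=0. Now update a, b, c, d, b, v in this order. The word abc passes through 110, 100, 101 and 111, and then v falls.

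Every vertex has taken the value 0 in A. So **0**∈[A], and f is not separating. ∎

### (b) Every positive cycle has a vertex on no negative cycle

The network has nine memory cells, controlled through one vertex k. Each cell can be erased, but the controller never allows all of them to be erased.

Let Λ=(ℤ/3)². The *class* of an element is its first coordinate. A pair X⊂Λ is *mixed* if its elements have different classes. In that case, let X* be the element of the third class α for which the three second coordinates sum to α. Every triple that meets all three classes equals X∪{X*} for exactly one pair X.

For subsets of Λ, define four predicates.

- **Safe(R,Φ):** either |Φ|≤1 and R≠∅, or Φ is a mixed pair and R⊄{Φ*}.
- **Cert(Z,Φ):** Z∩Φ=∅ and Safe(Λ∖(Z∪Φ),Φ).
- **Down(Y,Z,W):** if Z≠∅, then W=∅ and Z∩Y=∅; and Safe(R,Φ) implies Safe(R,Φ∪W) for all disjoint R,Φ⊆Y.
- **Up(Y,Z,Q):** Y≠∅; and Safe(R,Φ) together with Cert(Z,Φ) implies Safe(R∖Q,Φ) for all disjoint R,Φ with R∪Φ⊇Y.

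Safe is increasing in R and decreasing in Φ. Cert and Down are decreasing in all their arguments. Up is increasing in Y and Z and decreasing in Q.

The 47 vertices are k, z, and r_i, s_i, b_i, w_i, p_i for i∈Λ. A state determines the sets

Y={i : r_i=1}, Z={i : b_i=1}, W={i : w_i=1}, Q={i : p_i=0}.

Writing [·] for a truth value, define

- f_z=¬z;
- f_k=([Q=∅]∧¬Down(Y,Z,W))∨(¬k∧Up(Y,Z,Q));
- f_{r_i}=(w_i∧¬k)∨(s_i∧(p_i∨¬k)) and f_{s_i}=r_i;
- f_{b_i}=f_{w_i}=k∧z∧[Q=∅];
- f_{p_i}=k∨z∨[W≠∅].

**The graph.** The only negative arcs are the loops at z and k and the arcs k→r_i. None of them has a positive parallel arc. The out-neighbors of r_i are k and s_i, and the only out-neighbor of s_i is r_i.

So the negative cycles are the two loops and the cycles k→r_i→k. Their vertices induce no other cycle. Hence every positive cycle has a vertex on no negative cycle.

**An invariant.** Put R={i : r_i=s_i=1} and Φ={i : r_i=1, s_i=0}. Let 𝒯 be the set of states such that:

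1. W=∅ or Q=∅;
2. Safe(R,Φ∪W) holds if k=0, and Safe(R∖Q,Φ) holds if k=1;
3. if Z≠∅, and also k=0 or Q≠∅, then W=∅ and Cert(Z,Φ) holds.

These conditions survive enlarging R and shrinking Φ, Z, W or Q. The remaining transitions also preserve them.

- If r_i rises with s_i=0, then k=0 and i∈W. So Z=∅, and Φ∪W is unchanged.
- If r_i falls with s_i=1, then k=1 and i∈Q. So R∖Q is unchanged.
- If b_i or w_i rises, then k=1 and Q=∅. So Z and W are unconstrained.
- If p_i falls, then k=0 and W=∅. So Q is unconstrained.
- If k falls with Q≠∅, then W=∅ and condition 3 was already in force. If it falls with Q=∅, then Down gives conditions 2 and 3.
- If k rises with Q=∅, the conditions are immediate. If it rises with Q≠∅, then Up holds. So does Cert(Z,Φ), by condition 3 if Z≠∅ and by condition 2 if Z=∅. This gives condition 2.

For nonempty Y, the *rest states for Y* have k=1, Z=W=Q=Φ=∅, R=Y, and s_i=0 outside Y. They lie in 𝒯, so 𝒯 contains an attractor A.

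The vertex z can always be flipped. From any state of 𝒯 we reach a rest state by lowering all b_i and w_i, raising all p_i, updating all s_i, and raising k if necessary.

**Two moves between rest states.**

*Writing* e is possible if Down(Y,∅,{e}) holds: raise w_e, lower k, and raise r_e and s_e.

The condition holds for every e if |Y|=1. If Y={u,v}, take e=Y* when Y is mixed, and any e of another class otherwise. Then {u,e} and {v,e} are mixed, {u,e}*≠v and {v,e}*≠u. So the condition holds.

*Erasing* e is possible if Up(Y,Λ∖Y,{e}) holds: raise b_i for all i∉Y, lower k, lower p_e, raise k, and lower r_e and s_e.

It suffices that Safe(Y∖Φ,Φ) imply Safe(Y∖(Φ∪{e}),Φ) for all Φ⊆Y. This holds in two cases.

- The set Y∖{e} has two elements of the same class. They are not both in Φ. If |Φ|=2, they are not both in Φ∪{Φ*}.
- Y=X∪{e} with e=X*. Here Φ≠X, so X∖Φ≠∅. If |Φ|=2, then e∈Φ.

With these moves, any rest state leads to one in which Y is a pair X.

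**Erasing the pair.** Write e as above. Then begin to erase e, but stop after lowering r_e, so that s_e=1. Raise p_e and b_e, so that Z=Λ∖X, and lower k. Now r_e can rise again. Raise it, and lower p_i for i∈X.

The condition Cert(Λ∖X,Φ) forces Φ to be a proper subset of X. Hence Up(X∪{e},Λ∖X,X) holds. So we can raise k and then lower r_i and s_i for both i∈X.

Thus each of k, r_i, s_i, b_i and w_i takes the value 0 in A. The states at which all these vertices are 0 form another attractor B, in which z and the p_i vary freely. So [A] meets B, and f is not separating. ∎
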